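\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Ph}{\operatorname{Ph}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\Sg}{\Sigma}
\newcommand{\xra}{\xrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Multiplicative cohomology theories without ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We show that a commutative multiplicative cohomology theory, defined on
 all CW complexes, need not be represented by a ring spectrum.  This
 happens even for connective theories of finite type, and for even
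 periodic theories with Noetherian coefficients.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{cohomology theory} we mean a reduced theory on all pointed CW
complexes that satisfies the wedge axiom.  Such a theory $h^*$ is
\emph{multiplicative} if it has natural pairings
\[ h^i(Y)\otimes h^j(Z)\xra{}h^{i+j}(Y\wedge Z) \]
that are associative, unital and compatible with suspension.  A
\emph{ring spectrum} is a monoid in the stable homotopy category, and
module spectra are understood in the same weak sense.

Every ring spectrum gives a multiplicative theory~\cite{wh}.  In the
other direction, Brown's theorem~\cite{br} represents a multiplicative
theory by a spectrum $E$, and the Milnor sequence lifts the pairings to a
map $E\wedge E\xra{}E$.  However, the ring axioms are then known only
modulo phantom maps.  Rudyak~\cite[Section III.7]{ru} calls the resulting
objects \emph{quasi-ring spectra}.

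The problem is to decide whether the product can always be corrected so
that the axioms hold exactly; in other words, whether Brown
representability holds for multiplicative theories.  The known positive
results come from showing that the relevant phantom maps are zero.  This
works under finiteness hypotheses, for example when the coefficient
groups are finite~\cite{ru}, and it works for evenly graded Landweber
exact theories~\cite[Section 2.1]{hs}.  To our knowledge the general case
has remained open.  We will show that the answer is negative, even if one
asks only for the following weak kind of representability.

\begin{definition}
 A multiplicative theory $h^*$ is \emph{representable} if there is a ring
 spectrum $F$, not necessarily commutative, with a multiplicative
 isomorphism $F^*\simeq h^*$ of theories on finite complexes.
\end{definition}

\begin{theorem}\label{thm-finite}
 There is a commutative multiplicative cohomology theory $h^*$ that is
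 not representable, such that the groups $h^k(S^0)$ are finitely
 generated and vanish for $k>0$.  Moreover, there is no prime $p$ for
 which the theory $h^*\otimes\Z_{(p)}$ on finite complexes is
 representable.
\end{theorem}
This will be proved in Section~\ref{subsec-finite}.

The phantom map in that example exists because there are rational classes
in both even and odd degrees.  One might hope that nothing similar can
happen for the theories used to realise formal groups.  Recall that a
commutative theory is \emph{even periodic} if $h^1(S^0)=0$ and there is a
unit in $h^2(S^0)$.

\begin{theorem}\label{thm-even}
 There is an even periodic cohomology theory $h^*$ that is not
 representable, such that $h^0(S^0)$ is a finitely generated
 $\Z[\half]$-algebra.
\end{theorem}
This will be proved in Section~\ref{subsec-even}.  Here the phantom map is
torsion, and it comes from a formal group over the affine line in
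characteristic $p$ whose fibres have heights $1$, $2$ and $\infty$.

The same method disposes of three related forms of the representability
theorem.  First, representability is not a local condition.

\begin{theorem}\label{thm-local}
 There is a commutative, complex oriented cohomology theory $h^*$ that is
 not representable, although $h^*[1/3]$ and $h^*[1/7]$ are both
 represented on finite complexes by commutative ring spectra.
\end{theorem}

Next, the corresponding statements for modules and for morphisms are
false.

\begin{theorem}\label{thm-module}
 There is a cohomology theory with a natural module structure over the
 theory $MU^*$ that is not represented by an $MU$-module spectrum, even
 on finite complexes.
\end{theorem}

\begin{theorem}\label{thm-maps}
 There are commutative ring spectra $E_0$ and $E_1$, connective and of
 finite type, and a multiplicative isomorphism $E_1^*\simeq E_0^*$ on all
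 CW complexes that is not induced by a map of ring spectra.
\end{theorem}
These will be proved in Sections~\ref{subsec-local}
and~\ref{subsec-module}.  On the positive side, the unit axiom can always
be arranged, and so can commutativity if $2$ is invertible
(Proposition~\ref{prop-unit}).  Our examples therefore concern
associativity.

Here is the outline of the argument.  Given maps of spectra
$A\xra{f}B\xra{g}C$, we make a theory containing $(A\vee B\vee C)^*$ as a
square-zero ideal, together with a class $x$ that satisfies $x^2=0$ and
acts by $f$ and $g$.  We need to choose the maps so that
\begin{itemize}
 \item[(1)] the composite $gf$ acts as zero on the cohomology of every
  space, which makes the product associative; but
 \item[(2)] the composite remains nonzero however we alter $f$ and $g$ by
  phantom maps.
\end{itemize}
In a ring spectrum, multiplication by $x$ is a self-map whose square is
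exactly zero, so~(2) rules out representability.  The setting for~(2) is
the description by Christensen and Strickland~\cite{cs} of the stable
category as a square-zero extension of the category of homology theories.
For~(1) we use an idea from an example of Lurie on MathOverflow: maps
$KU\xra{}\Sg H\Z$ vanish on all spaces, because $BU$ has no odd
cohomology.

\section{Preliminaries}

We write $S$ for the sphere spectrum, $SG$ for the Moore spectrum of an
abelian group $G$, and $S/p$ for the mod $p$ Moore spectrum.  A spectrum
is \emph{even} if its odd homotopy groups vanish.  By a \emph{Landweber
exact spectrum} we mean an even $MU$-module spectrum $D$ whose homotopy
satisfies Landweber's criterion~\cite{la}, so that
$D_*Y=D_*\otimes_{MU_*}MU_*Y$ for all spectra $Y$.

\subsection{Phantom maps}

A map $X\xra{}W$ of spectra is \emph{phantom} if it vanishes after
composition with every map from a finite spectrum to $X$.  It is
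equivalent to say that it induces zero on the cohomology of finite
complexes, or on the homology of all spectra.  We write $\Ph(X,W)$ for the
group of such maps.  They form an ideal, and the smash product of a
phantom map with an identity map is phantom.  We will use the following
two results.
\begin{itemize}
 \item[(a)] Every transformation $X^*\xra{}W^*$ of cohomology theories on
  finite complexes is induced by a map $X\xra{}W$~\cite{ad}.
 \item[(b)] The composite of two phantom maps is zero~\cite{cs,ne}.
\end{itemize}

\begin{lemma}\label{lem-no-phantoms}
 Suppose that $X$ is the telescope of a sequence of finite spectra $F_n$,
 and that the groups $[\Sg F_n,W]$ are finite.  Then $\Ph(X,W)=0$.  In
 particular, this holds if the homotopy groups of $X$ are countable and
 those of $W$ are finite.
\end{lemma}
\begin{proof}
 The Milnor sequence identifies $\Ph(X,W)$ with $\lim^1[\Sg F_n,W]$, which
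 vanishes for a tower of finite groups.  A spectrum with countable
 homotopy groups has a countable cell structure, and so is a telescope of
 finite spectra.
\end{proof}

The next observation is taken from~\cite[Section 2.1]{hs}.

\begin{lemma}\label{lem-factor}
 If $D$ is Landweber exact and $F$ is finite, then every map $F\xra{}D$
 factors through a finite wedge of even suspensions of $MU$.
\end{lemma}
\begin{proof}
 By duality we have $D^*F=D^*\otimes_{MU^*}MU^*F$, so the map is a finite
 sum $\sum_id_im_i$ with $m_i\in MU^*F$ and $d_i\in D^*$.  The classes
 $m_i$ have even degree and give the map to the wedge, and the classes
 $d_i$ give the map from it.
\end{proof}

Fix a prime $p$, and let $I_n=(p,v_1,\ldots,v_{n-1})$ be the usual
invariant prime ideal in $MU_*$.

\begin{lemma}\label{lem-all-phantom}
 Let $D$ be a Landweber exact spectrum with $I_nD_*=D_*$, and let $W$ be
 an $MU$-module spectrum with $\bigcap_kI_n^kW_*=0$.  Then every map
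 $D\xra{}W$ is phantom.
\end{lemma}
\begin{proof}
 We have $MU_*D=MU_*MU\otimes_{MU_*}D_*$.  The two coordinates on the
 formal group over $MU_*MU$ define the same ideal $I_n$, so
 $I_nMU_*D=MU_*D$.  Thus every $MU_*$-linear map $MU_*D\xra{}W_*$ is zero.
 As $MU_*MU$ is free, we have $W^*MU=\Hom_{MU_*}(MU_*MU,W_*)$.  The
 homomorphism corresponding to a composite $\Sg^{2i}MU\xra{}D\xra{}W$
 factors through $MU_*D$, so any such composite is zero.  Now apply
 Lemma~\ref{lem-factor}.
\end{proof}

\subsection{Maps that vanish on spaces}

We call a map $X\xra{}W$ \emph{hyperphantom} if the induced map
$X^*(Y)\xra{}W^*(Y)$ is zero for every pointed CW complex $Y$.  These maps
form an ideal that is closed under suspension, and they are all phantom.

\begin{lemma}\label{lem-hyper}
 Let $W$ be an even spectrum.  In each of the following cases, every map
 $D\xra{}\Sg W$ is hyperphantom.
 \begin{itemize}
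  \item[(a)] $D=KU$.
  \item[(b)] $D=KU[\half]$, and $W_*$ is a $\Z[\half]$-module.
  \item[(c)] $D$ is Landweber exact, and $pW_*=0$ for some prime $p$.
 \end{itemize}
\end{lemma}
\begin{proof}
 Put $Z_j=\Omega^\infty\Sg^{2j}D$.  We claim that $H^k(Z_j;\pi_iW)=0$ for
 all $i$ and $j$ and all odd $k$.  In cases~(a) and~(b) each component of
 $Z_j$ is $BU$ or $BU[\half]$, so this is clear.  In case~(c),
 Lemma~\ref{lem-factor} shows that every map from a finite complex to
 $Z_j$ factors up to homotopy through a finite product of spaces
 $\Omega^\infty\Sg^{2i}MU$.  By a theorem of Wilson~\cite{wi}, the mod $p$
 homology of these spaces is concentrated in even degrees.  The same
 therefore holds for $Z_j$, and the claim follows because $\pi_iW$ is a
 vector space over $\Fp$.

 The infinite loop space $\Omega^\infty\Sg^{2j+1}W$ has homotopy only in
 odd degrees, so by obstruction theory every map from $Z_j$ to it is null.
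 As $Z_j$ carries the universal class, the operation
 $D^{2j}(Y)\xra{}W^{2j+1}(Y)$ is zero for all $Y$.  We obtain the odd
 degrees by suspending $Y$.
\end{proof}

\subsection{Quotients of periodic bordism}\label{subsec-MP}

Let $MP$ be the periodic complex bordism spectrum with $2$ inverted.  It
has a strictly commutative model~\cite[Appendix]{st2}.  Its homotopy ring
is $L[u^{\pm1}]$, where $|u|=2$ and
\[ L=\Z[\half][x_1,x_2,\ldots]. \]
Here the classes $u^ix_i$ are polynomial generators for $MU_*$.  We also
write $I_n$ for the ideal in $L$ that corresponds to $I_n\leq MU_*$.

We need the following result of Strickland, which builds on~\cite{ekmm};
see \cite[Theorem 2.6]{st1} and, for the periodic form,
\cite[Proposition 3.3]{st2}.

\begin{proposition}\label{prop-quotient}
 If $J\leq L$ is generated by a regular sequence, finite or infinite, then
 there is an even commutative ring object $R$ in the derived category of
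 $MP$-modules with $\pi_0R=L/J$ as an $L$-algebra. \qed
\end{proposition}

Given a strict $MP$-module $M$ and an element $c\in L$, we write $M/c$ for
$M\wedge_{MP}MP/c$, and $M[c^{-1}]$ for the usual localisation.  Note that
$M/p=M\wedge S/p$.  The functor $R\wedge_{MP}(-)$ takes strict
$MP$-modules and their maps to $R$-module spectra and $R$-linear maps.
All the $R$-linear maps below arise in this way.

\subsection{Units and commutativity}

The following result is not needed for the examples, but it explains their
form.

\begin{proposition}\label{prop-unit}
 Suppose that maps $\eta\colon S\xra{}E$ and $\mu\colon E\wedge E\xra{}E$
 make $E^*$ a multiplicative theory.  Then the same pairings are induced
 by a product for which $\eta$ is a two-sided unit.  If the theory is
 commutative and $2$ is invertible in $E_*$, then this product can also be
 chosen to be commutative.
\end{proposition}
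\begin{proof}
 We have $\mu(\eta\wedge1)=1+\alpha$ and $\mu(1\wedge\eta)=1+\gamma$, where
 $\alpha$ and $\gamma$ are hyperphantom.  Thus
 $\alpha\eta=\gamma\eta=0$ and $\alpha^2=\gamma^2=0$.  It follows that
 $\mu'=\mu\circ((1-\gamma)\wedge(1-\alpha))$ is unital and induces the same
 pairings as $\mu$.  For the last statement, take $(\mu'+\mu'\tau)/2$,
 where $\tau$ is the twist map.
\end{proof}

\section{The basic construction}\label{sec-basic}

\begin{definition}
 Let $\Lambda$ be a commutative ring spectrum.  A \emph{phantom pair} over
 $\Lambda$ is a diagram $A\xra{f}B\xra{g}C$ of $\Lambda$-module spectra
 such that $gf$ is phantom.  It is a \emph{hyperphantom pair} if $gf$ is
 hyperphantom.  It is \emph{essential} if $gf$ does not lie in the
 subgroup
 \[ g\circ\Ph(A,B)+\Ph(B,C)\circ f\ \leq\ [A,C]. \]
 The phantom maps here are not required to be $\Lambda$-linear.
\end{definition}

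Given a phantom pair, put $X=A\vee B\vee C$, and let $\xi\colon X\xra{}X$
be the map whose only nonzero components are $f$ and $g$.  This is
$\Lambda$-linear, and the only component of $\xi^2$ is $gf$.  Put
\[ E=\Lambda\vee\Lambda x\vee X, \]
where $\Lambda x$ is a second copy of $\Lambda$, and let $h^*=h^*(f,g)$ be
the theory represented by $E$.  We define pairings by
\[ (r+sx+m)(r'+s'x+m')
   = rr'+(rs'+sr')x+\bigl(rm'+s\,\xi(m')+mr'+\xi(m)s'\bigr).
\]
Here $r,s\in\Lambda^*(Y)$ and $m\in X^*(Y)$, the primed classes are defined
on a second space, and the right action of $\Lambda$ on $X$ is obtained
from the left action by the twist map.

\begin{proposition}\label{prop-mult}
 These pairings make $h^*$ a commutative multiplicative theory on finite
 complexes.  If the pair is hyperphantom, the same holds on all CW
 complexes.
\end{proposition}
\begin{proof}
 On the complexes in question, $\xi$ is a natural $\Lambda^*$-linear
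 operation on $X^*$ whose square is zero.  Thus $X^*$ is a module over the
 commutative multiplicative theory $\Lambda^*[x]/x^2$, with $x$ acting as
 $\xi$.  The theory $h^*$ is just the associated split square-zero
 extension.
\end{proof}

\begin{proposition}\label{prop-obstruction}
 If the pair is essential, then $h^*$ is not representable.  If $gf=0$,
 then $h^*$ is represented by a commutative ring spectrum.
\end{proposition}
\begin{proof}
 If $gf=0$ then $X$ is a module over the commutative ring spectrum
 $\Lambda[x]/x^2$, and we can form the square-zero extension in the
 homotopy category.  This proves the second statement.

 Now suppose that we have a ring spectrum $F$ and a multiplicative
 isomorphism $F^*\simeq h^*$ on finite complexes.  This is induced by a map
 $F\xra{}E$, which is necessarily an equivalence.  We therefore obtain an
 associative product $\mu$ on $E$ that induces the given pairings on finite
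 complexes.  Regard $x$ as an element of $\pi_0E$, and put
 \[ \ell'=\mu\circ(x\wedge1)\colon E\xra{}E. \]
 By associativity $(\ell')^2=\mu\circ(x^2\wedge1)$, and this is zero because
 $x^2=0$ in $\pi_0E$.

 Let $\ell\colon E\xra{}E$ be the map whose nonzero components are $f$, $g$
 and the identity map $\Lambda\xra{}\Lambda x$.  Both $\ell$ and $\ell'$
 induce multiplication by $x$ on the cohomology of finite complexes, so
 the map $\theta=\ell'-\ell$ is phantom.  As $\theta^2=0$, we have
 \[ \ell^2+\ell\theta+\theta\ell=0. \]
 The component of this equation from $A$ to $C$ reads
 \[ gf+g\theta'+\theta''f=0, \]
 where $\theta'\colon A\xra{}B$ and $\theta''\colon B\xra{}C$ are components
 of $\theta$.  These are phantom, so the pair is not essential.
\end{proof}

\begin{remark}
 The obstruction concerns the given pairings.  The underlying spectrum $E$
 does have other ring structures, such as the one obtained by replacing
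 $g$ with zero.  We do not know whether the spectrum of a multiplicative
 theory can fail to have any ring structure at all.
\end{remark}

\section{Proofs of the main theorems}

\subsection{A theory of finite type}\label{subsec-finite}

Put $\Zh=\prod_p\Z_p$, and choose $\lambda=(\lambda_p)\in\Zh$ such that
$\lambda_p\notin\Z_{(p)}$ for all $p$.  The group $\Zh/\Z$ is a rational
vector space, so $S(\Zh/\Z)\simeq H(\Zh/\Z)$.  It follows that the square
\[ \begin{array}{ccc}
    S & \longrightarrow & H\Z \\
    \downarrow & & \downarrow \\
    S\Zh & \longrightarrow & H\Zh
   \end{array}
\]
is a homotopy pushout.  Let $Q$ be the common cofibre of the two rows.  The
bottom row gives a map $q\colon H\Zh\xra{}Q$, and the top row gives a map
$\partial\colon Q\xra{}\Sg S$.  Both $\partial q$ and the composite
\[ H\Zh\xra{}H(\Zh/\Z)\simeq S(\Zh/\Z)\xra{}\Sg S \]
agree up to sign with the connecting map of the cofibre sequence
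$S\xra{}H\Z\vee S\Zh\xra{}H\Zh$.

We now take $\Lambda=S$, $A=ku$, $B=Q\wedge MU$ and $C=\Sg MU$, with
\begin{align*}
 f &= \bigl(ku\xra{}H\Z\xra{\lambda}H\Zh\xra{q}Q
        \xra{1\wedge\eta}Q\wedge MU\bigr), \\
 g &= \partial\wedge1\colon Q\wedge MU\xra{}\Sg MU.
\end{align*}
By the previous paragraph, $gf$ is equal up to sign to the composite
\begin{equation}\label{eq-composite}
 ku\xra{}H\Z\xra{\lambda}H(\Zh/\Z)\simeq S(\Zh/\Z)
   \xra{}S(\Zh/\Z)\wedge MU\xra{}\Sg MU.
\end{equation}

\begin{lemma}\label{lem-finite-hyper}
 The map $gf$ is hyperphantom.
\end{lemma}
\begin{proof}
 As $\Zh/\Z$ is rational, the composite~\eqref{eq-composite} factors through
 the standard map $ku\xra{}H\Q$.  This extends over $KU$ by the Chern
 character, so $gf$ factors through a map $KU\xra{}\Sg MU$.  Now apply
 Lemma~\ref{lem-hyper}(a).
\end{proof}

\begin{lemma}\label{lem-finite-ess}
 For each prime $p$, the $p$-localisation of the pair $(f,g)$ is essential.
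\end{lemma}
\begin{proof}
 The spectrum $B$ is connective, of finite type and rationally trivial, so
 the homotopy and homology groups of $B_{(p)}$ are finite.  Thus
 $\Ph(A_{(p)},B_{(p)})=0$ by Lemma~\ref{lem-no-phantoms}.  A homology
 decomposition expresses $B_{(p)}$ as a telescope of finite spectra with
 finite homology, so the same lemma gives $\Ph(B_{(p)},C_{(p)})=0$.  It
 will therefore suffice to show that the composite
 $ku\xra{gf}\Sg MU\xra{}\Sg MU_{(p)}$ is nonzero.

 By~\eqref{eq-composite}, this composite has the form
 \[ ku\xra{}S(\Z_p/\Z_{(p)})\wedge MU\xra{}\Sg MU_{(p)}, \]
 where the first map sends $1\in\pi_0ku$ to the class of $\pm\lambda_p$, and
 the second is the connecting map.  If the composite were zero, the first
 map would lift to a map $w\colon ku\xra{}S\Z_p\wedge MU=MU^\wedge_p$.  As
 $\lambda_p\notin\Z_{(p)}$, we would have $\pi_0w\neq0$.

 Let $\mathbf{E}$ be a Morava $E$-theory of height two at $p$.  A complex
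 orientation gives a map $MU^\wedge_p\xra{}\mathbf{E}$ that is injective on
 $\pi_0$, so we would obtain a nonzero map $ku\xra{}\mathbf{E}$.  This is
 impossible, because $ku$ is $K(2)$-acyclic and $\mathbf{E}$ is
 $K(2)$-local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
 Take $h^*=h^*(f,g)$.  This is a commutative multiplicative theory by
 Lemma~\ref{lem-finite-hyper} and Proposition~\ref{prop-mult}.  Its spectrum
 is $S\vee S\vee ku\vee B\vee\Sg MU$, which is connective and of finite
 type.  On finite complexes, $h^*\otimes\Z_{(p)}$ is the theory associated
 to the localised pair, so it is not representable, by
 Lemma~\ref{lem-finite-ess} and Proposition~\ref{prop-obstruction}.  If a
 ring spectrum $F$ represented $h^*$, then $F_{(p)}$ would represent
 $h^*\otimes\Z_{(p)}$.  Thus $h^*$ is not representable either.
\end{proof}

\subsection{An even periodic theory}\label{subsec-even}

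Fix an odd prime $p$.  We can choose the generators of $L$ so that the
elements $v_i=x_{p^i-1}$ satisfy $I_n=(p,v_1,\ldots,v_{n-1})$.  Put
$a=v_2$, and let $J$ be the ideal generated by $v_1-a(a-1)$ and the
elements $x_i$ with $i\notin\{p-1,p^2-1\}$.  These form a regular sequence,
so Proposition~\ref{prop-quotient} gives a commutative ring spectrum $R$
with
\[ \pi_0R=\Z[\half][a],\qquad v_1=a(a-1),\qquad v_2=a. \]
Modulo $p$, the formal group has infinite height at $a=0$, height two at
$a=1$, and height one elsewhere.

Put $D=R_{(p)}[a^{-1}]$.  The sequence $p,v_1$ is regular on $D_*$ and $v_2$
is a unit, so $D$ is Landweber exact and $I_3D_*=D_*$.  The localisation map
\[ R/(a-1)\wedge S/p\xra{}D/(a-1)\wedge S/p \]
is an equivalence, as both sides have homotopy $\Fp[u^{\pm1}]$.  We write $B$
for either side, and we put $A=D/p$ and $C=\Sg^2R/p$.  All three spectra are
even.  There are cofibre sequences
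\[ A\xra{a-1}A\xra{f}B\xra{}\Sg A,\qquad
   R/p\xra{a-1}R/p\xra{}B\xra{\partial}\Sg R/p.
\]
For any spectrum $M$, let $\beta$ be the Bockstein
$M\wedge S/p\xra{}\Sg M\xra{}\Sg M\wedge S/p$.  The maps $f$ and $\partial$,
and the equivalence used to define $B$, are all obtained by smashing a map
with $S/p$.  They therefore commute with $\beta$ up to sign.  We define
\[ g=\beta\partial\colon B\xra{}C. \]
Both $f$ and $g$ are $R$-linear.

\begin{lemma}\label{lem-even-hyper}
 The map $gf$ is hyperphantom.
\end{lemma}
\begin{proof}
 We have $gf=\beta\partial f=\pm\partial f\beta$.  The last map factors
 through the suspension of the composite
 \[ D\xra{}D/p\xra{f}B\xra{\partial}\Sg R/p. \]
 This is hyperphantom by Lemma~\ref{lem-hyper}(c).
\end{proof}

\begin{lemma}\label{lem-g}
 The map $g$ is not phantom.
\end{lemma}
\begin{proof}
 Let $V$ be the cofibre of the Adams map $\Sg^{2p-2}S/p\xra{}S/p$.  As $p,v_1$
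 is a regular sequence on $R_*$, the groups $R_*V$ are concentrated in even
 degrees, and
 \[ R_0V=\Fp[a]/(a(a-1)). \]
 The class $a\in R_0V$ is nonzero and is killed by $a-1$.  Because $R_*V$ is
 even and killed by $p$, the maps
 \[ (R/p)_1V\xra{}R_0V\xra{}(R/p)_0V \]
 are isomorphisms of $L$-modules; their composite is $\beta$.  The preimage
 $z\in(R/p)_1V$ of $a$ is thus killed by $a-1$, so $z=\partial z'$ for some
 $z'\in B_2V$.  We then have $gz'=\beta z\neq0$.
\end{proof}

\begin{proposition}\label{prop-even-ess}
 The pair $(f,g)$ is essential.
\end{proposition}
\begin{proof}
 We first claim that every map $w\colon\Sg A\xra{}C$ is phantom.  Put
 $W=F(\Sg S/p,C)$, so that $w$ is adjoint to a map $w'\colon D\xra{}W$.  Each
 homotopy group of $W$ is isomorphic to $\Fp[a]$ as an $L$-module, and
 $I_3\Fp[a]=a\Fp[a]$.  Thus $\bigcap_kI_3^kW_*=0$, and $w'$ is phantom by
 Lemma~\ref{lem-all-phantom}.  The map $w$ is the composite of $w'\wedge1$
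 with the evaluation map, so the claim follows.

 Now suppose that the pair is not essential.  We have $\Ph(A,B)=0$ by
 Lemma~\ref{lem-no-phantoms}, so there is a phantom map
 $\theta\colon B\xra{}C$ with $(g+\theta)f=0$.  This means that $g+\theta$
 factors through the cofibre $\Sg A$ of $f$, so it is phantom by the claim.
 Thus $g$ is phantom, contradicting Lemma~\ref{lem-g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-even}]
 Let $\Lambda=R[t]=\bigvee_{k\geq0}Rt^k$ be the monoid ring spectrum on one
 generator of degree zero.  We let $t$ act as $a^{-1}$ on $A$, and as the
 identity on $B$ and $C$.  As $f\circ(a-1)=0$ we have $f\circ a^{-1}=f$, so
 $f$ and $g$ are $\Lambda$-linear.  By Lemma~\ref{lem-even-hyper} and
 Proposition~\ref{prop-even-ess}, they form an essential hyperphantom pair.
 The results of Section~\ref{sec-basic} now give a commutative
 multiplicative theory $h^*$ that is not representable.

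 The spectra $\Lambda$, $A$, $B$ and $C$ are even, and $u$ is a unit, so
 $h^*$ is even periodic.  Finally, we have
 \[ h^0(S^0)=\Z[\half][a,t,x]/(x^2)\ \oplus\ \Fp[a^{\pm1}]\ \oplus\ \Fp
     \ \oplus\ \Fp[a].
 \]
 This is a finitely generated module over $\Z[\half][a,t]$, and thus a
 finitely generated algebra over $\Z[\half]$.
\end{proof}

\subsection{Localisation}\label{subsec-local}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
 The formal group law $y+z+byz$ is classified by a map $L\xra{}\Z[\half][b]$
 that sends $x_1$ to $\pm b$; we regard $b=\pm x_1$ as an element of $L$.
 The kernel is generated by a regular sequence of the form
 $(x_i-c_ib^i)_{i\geq2}$, with $c_i\in\Z[\half]$.  Let $\Lambda$ be the
 corresponding ring spectrum, and put
 \[ A=\Lambda/(b-1),\qquad W=\Lambda/(b-7),\qquad C=\Sg W. \]
 Both $A$ and $W$ have homotopy $\Z[\half][u^{\pm1}]$.  As $3$ acts as zero on
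 $S/3$, the self-maps $b-1$ and $b-7$ of $MP/3$ are equal.  This gives a
 $\Lambda$-linear equivalence $A/3\simeq W/3$, and we write $B$ for either
 side.  Let $f\colon A\xra{}A/3$ be the reduction, and let
 $g\colon W/3\xra{}\Sg W$ be the connecting map.

 The spectrum $A$ is Landweber exact with multiplicative formal group law, so
 $A\simeq KU[\half]$.  Thus $gf$ is hyperphantom by Lemma~\ref{lem-hyper}(b).
 Next, $B$ has finite homotopy groups and is a telescope of finite spectra of
 the form $F\wedge S/3$, so $\Ph(A,B)=\Ph(B,C)=0$ by
 Lemma~\ref{lem-no-phantoms}.  If $gf$ were zero, then $f$ would lift to a map
 $A\xra{}W$ that is nonzero on $\pi_0$.  However, at the prime $7$ we have
 $I_2A_*=A_*$ and $I_2W_*=7W_*$, so every map $A\xra{}W$ is phantom by
 Lemma~\ref{lem-all-phantom}.  The pair is therefore essential, and
 $h^*=h^*(f,g)$ is not representable.  It inherits a complex orientation from
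 $\Lambda$.

 After inverting $3$ we have $B=0$, and so $gf=0$.  After inverting $7$, the
 coordinate change $y\mapsto7y$ identifies the law $y+z+7yz$ with the
 multiplicative one, so $W[1/7]\simeq KU[1/14]$.  Adams and Clarke~\cite{ac}
 proved that $KU_*KU$ is a free module over $KU_*$, concentrated in even
 degrees.  It follows that $[KU,\Sg KU[1/14]]=0$, so again $gf=0$.  In both
 cases, Proposition~\ref{prop-obstruction} shows that the localised theory is
 represented by a commutative ring spectrum.
\end{proof}

\subsection{Modules and morphisms}\label{subsec-module}

\begin{proof}[Proof of Theorem~\ref{thm-module}]
 Take $R$ and $A\xra{f}B\xra{g}C$ as in Section~\ref{subsec-even}, and put
 $X=A\vee B\vee C$.  We regard $f$ and $g$ separately as self-maps of $X$.
 They are $R$-linear, and any composite of two of them is either zero or
 hyperphantom.  Consider the commutative ring spectrum
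 \[ R'=R[x,y]/(x,y)^2=R\vee Rx\vee Ry. \]
 The theory $X^*$ is a module over $(R')^*$ on all CW complexes, with $x$
 acting as $f$ and $y$ as $g$.

 Let $z$ be the standard coordinate on the formal group of $R$.  The second
 coordinate $z+xz^2+yz^4$ defines a ring map $\rho\colon MU\xra{}R'$, which
 makes $X^*$ a module over the theory $MU^*$.  On coefficients, $\rho$ is the
 right unit $MU_*\xra{}MU_*[b_1,b_2,\ldots]$, followed by the substitution
 $b_1=ux$, $b_3=u^3y$ and $b_i=0$ for other $i$.  By Milnor's criterion for
 polynomial generators, the right unit sends $u^ix_i$ to $u^ix_i\pm2b_i$
 modulo decomposables when $i=1$ or $i=3$.  As $p$ is odd, $x_1$ and $x_3$ lie
 in $J$.  We therefore have
 \[ \rho(ux_1)=\pm2ux,\qquad \rho(u^3x_3)=u^3(\pm2y+cx) \]
 for some $c\in\pi_0R$.

 Suppose that this module theory is represented on finite complexes by an
 $MU$-module spectrum.  As in Proposition~\ref{prop-obstruction}, we can
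 transport the action to $X$.  The elements $ux_1$ and $u^3x_3$ then act by
 graded self-maps
 \[ \ell_1=\pm2uf+\theta_1,\qquad \ell_3=u^3(\pm2g+cf)+\theta_3, \]
 where $\theta_1$ and $\theta_3$ are phantom, and where $u$ and $c$ act
 through the original $R$-module structure.  As $MU_*$ is commutative and the
 action is associative, we have $\ell_3\ell_1=\ell_1\ell_3$.  Take the
 component of this equation from $A$ to $C$, and multiply by $u^{-4}$.  Using
 $\theta_1\theta_3=\theta_3\theta_1=0$ and the $R$-linearity of $f$ and $g$,
 we find that
 \[ 4gf\in g\circ\Ph(A,B)+\Ph(B,C)\circ f. \]
 As $2$ is invertible on $X$, this contradicts
 Proposition~\ref{prop-even-ess}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-maps}]
 Let $\phi\colon ku\xra{}\Sg MU$ be the nonzero hyperphantom map from
 Section~\ref{subsec-finite}.  For $i=0,1$, the spectrum $ku\vee\Sg MU$ is a
 module over $S[x]/x^2$, with $x$ acting as $i\phi$.  Let $E_i$ be the
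 associated square-zero extension.  These are commutative ring spectra with
 the same underlying spectrum, which is connective and of finite type.  As
 $\phi$ is hyperphantom, the identity is a multiplicative isomorphism
 $E_1^*\simeq E_0^*$ on all CW complexes.

 Let $\ell_i$ be multiplication by $x$ in $E_i$.  A ring map $E_1\xra{}E_0$
 inducing the identity would have the form $1+\theta$ with $\theta$ phantom.
 It would send $x$ to $x$, so we would have
 $(1+\theta)\ell_1=\ell_0(1+\theta)$.  Consider the components from $ku$ to
 $\Sg MU$.  On the left we get $\phi$, because composites of phantom maps
 vanish.  On the right we get zero, because $\ell_0$ has no component with
 target $\Sg MU$.  This is a contradiction.
\end{proof}

\end{document}
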